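\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Critical Viscosity and the Duration of Inflation\\ in Irreversible Cosmological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The early universe is modeled as a mixture of a barotropic inflaton and of matter produced by a non-equilibrium pressure, and the duration of inflation is analyzed for open, flat and closed geometries. Kremer and Devecchi found numerical solutions of this model whose acceleration vanishes when the energy density of matter is largest. We prove that every such solution inflates for less than half an e-fold, whatever the constitutive law, and we give the optimal bound. Long inflation is nevertheless possible. For a bulk viscosity $\eta=\alpha\rho^s$ with $s\ge1$ there is exactly one critical $\alpha$ below which inflation ends, both in Eckart theory and in a causal theory with constant signal speed. At a distance $\delta$ below it, the number of e-folds grows as $\ln(1/\delta)$ in the first theory and as $\delta^{-1/2}$ in the second, where the slow-roll parameter approaches an explicit profile. A lower bound of order $\delta^{-1/2}$ holds near every asymptotically de Sitter solution of every smooth causal relaxation law. Causality therefore replaces an exponential tuning of the viscosity by a quadratic one. Near the critical viscosity, inflation is followed by an era of comparable length dominated by the produced matter.
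\end{abstract}

\noindent PACS: 98.80.-k; 98.80.Cq

\section{Introduction}

Bulk viscosity is the only dissipative stress allowed in a Robertson--Walker universe, and it has long been studied as a cause of inflation. In ordinary (Eckart) thermodynamics, a viscosity that grows fast enough with the density gives an unstable de Sitter state which decays into a Friedmann universe~\cite{Mur,Bar}. The analogous question in extended (Israel--Stewart) thermodynamics~\cite{IS} was examined in~\cite{Maa,Zim,MM}. Kremer and Devecchi~\cite{KD} added a barotropic inflaton and let the non-equilibrium pressure produce all the matter. For selected parameters they found numerically that the acceleration is positive at first and vanishes at the maximum of the matter density. They also reported the same behavior in both thermodynamic theories.

Later, Bemfica, Disconzi and Noronha~\cite{BDN} obtained a causality condition that is valid far from equilibrium. Pai and Mathew~\cite{PM} used it to fix the relaxation time of a single barotropic fluid. For a flat universe they integrated the pressure as a function of the density and found a line of de Sitter fixed points. They also obtained numerically a long transient inflation with $\eta\propto\rho^{1/2}$. Theirs is the work closest to ours, and the relaxation time of Section~6 extends their choice to the mixture.

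In this work we determine when inflation ends in the model of~\cite{KD} and how long it lasts. The coincidence found there turns out to be exceptional and incompatible with long inflation. The duration is controlled by a critical viscosity. The range of viscosities that give an exit after at least $N$ e-folds is exponentially small in $N$ in ordinary thermodynamics, but of order $N^{-2}$ in the causal theory. To our knowledge, this law, the uniqueness of the causal threshold, and the lower bound for general causal laws are new.

An inverse square root is the classical passage time through a saddle-node bottleneck~\cite{Pom}. It is familiar from inflection-point inflation~\cite{LW}; see also~\cite{IK,Cot}. A power-law departure from de Sitter space has also been used to reduce tuning in a different model~\cite{Mu}. What we add is that in a viscous fluid the required degeneracy is forced by causality. Its non-degenerate dependence on the viscosity is proved with the standard positivity property of cooperative systems~\cite{Smi}.

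The paper is arranged as follows. Section~2 contains the balance equations. In Section~3 we add the Einstein equations and prove the bound of half an e-fold. Section~4 treats ordinary thermodynamics, Section~5 general causal laws, and Section~6 the law with constant signal speed. The consequences are discussed in Section~7 and the limitations in Section~8. The speed of light and $8\pi G/3$ are set equal to one. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The Balance Equations}

As in~\cite{KD}, the mixture has a single four-velocity $U^\mu$ and the energy-momentum tensor
\begin{equation}
T^{\mu\nu}=hU^\mu U^\nu-(p+\varpi)g^{\mu\nu},\qquad h=\rho+p+\varpi .
\end{equation}
Here $\varpi$ is the dynamic pressure and $\rho=\rho_\phi+\rho_m$ is the sum of the energy densities of the inflaton and of the matter. Their equilibrium pressures are $(\nu-1)\rho_\phi$ and $(\gamma-1)\rho_m$, with $0\le\nu\le1\le\gamma\le2$. Hence
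\begin{equation}
p=(\gamma-1)\rho-m\rho_\phi,\qquad m=\gamma-\nu .
\end{equation}
With $\Theta={U^\mu}_{;\mu}$, the balance equations are
\begin{equation}\label{bal}
\dot\rho+h\Theta=0,\qquad \dot\rho_\phi+\nu\rho_\phi\Theta=0 .
\end{equation}
In ordinary thermodynamics $\varpi=-\eta\Theta$, where $\eta>0$ is the bulk viscosity. In extended thermodynamics
\begin{equation}\label{IS}
\tau\dot\varpi+\varpi=-\eta\Theta ,
\end{equation}
where $\tau$ is the relaxation time. Equations (\ref{bal}) and (\ref{IS}) give
\begin{equation}\label{speed}
\dot p+\dot\varpi=-v^2h\Theta-\frac{\varpi}{\tau},\qquad
v^2=\gamma-1+\frac{\eta/\tau-\nu m\rho_\phi}{h}.
\end{equation}
In the momentum balance $h$ is the inertia and the gradient of $p+\varpi$ is the force, so $v$ is the characteristic speed. For $h>0$, the inequality $0\le v^2\le1$ is the causality condition of~\cite{BDN}, with $\rho_\phi^{1/\nu}$ in the role of their conserved density.

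\section{Einstein Field Equations}

For the Robertson--Walker metric $\Theta=3H$, where $H=\dot a/a$, and
\begin{equation}\label{Fr}
H^2+\frac{k}{a^2}=\rho,\qquad \frac{\ddot a}{a}=-\frac12(3h-2\rho).
\end{equation}
We start without matter and rescale so that $a=\rho=\rho_\phi=1$ initially. Then $k$ is any real number below one (it is $k/\chi$ in the notation of~\cite{KD}), and the initial Hubble parameter is $H_0=\sqrt{1-k}$.

While the universe expands we use $N=\ln a$ as time and denote $d/dN$ by a prime. Thus $\rho_\phi=e^{-3\nu N}$. We introduce
\begin{equation}
\ell=\ln\rho,\quad \Gamma=\frac h\rho,\quad x=\frac{3\eta H}{\rho},\quad
y=-\frac{\varpi}{\rho},\quad z=\frac{m\rho_\phi}{\rho},\quad K=\frac{k}{a^2H^2}.
\end{equation}
These variables satisfy
\begin{equation}\label{kin}
\Gamma=\gamma-y-z,\qquad \ell'=-3\Gamma,\qquad z'=3z(\Gamma-\nu),
\end{equation}
and the slow-roll parameter is
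\begin{equation}\label{eps}
\epsilon\equiv-\frac{\dot H}{H^2}=1-(1+K)\Big(1-\frac32\Gamma\Big),\qquad 1+K=\frac{\rho}{H^2}>0 .
\end{equation}
Inflation means $\Gamma<2/3$. For a solution that starts with $\Gamma_0<2/3$, we denote by $N_e$ the first time at which $\Gamma=2/3$. We write $N_e=\infty$ if inflation continues for all $N$.

\begin{theorem}\label{T1}
Let $\varpi$ obey any law. If $\rho_m>0$ and $\dot\rho_m\ge0$ at the end of inflation, then $\nu>2/3$, $\rho_m\le\rho_\phi/2$ at that instant, and
\begin{equation}\label{half}
N_e<\frac{\ln(3\nu/2)}{3\nu-2}<\frac12 .
\end{equation}
The first bound is optimal, even among Eckart laws $\eta(\rho)>0$ for which $\rho_m$ reaches its maximum exactly at $N_e$.
\end{theorem}

\begin{proof}
From (\ref{bal}),
\begin{equation}\label{rm}
\rho_m'=3(\nu\rho_\phi-\Gamma\rho).
\end{equation}
At $N_e$ the hypotheses therefore give $1<\rho/\rho_\phi\le3\nu/2$, which proves the first two claims. During inflation $\ell'>-2$, so $\rho/\rho_\phi>e^{(3\nu-2)N_e}$ at $N_e$. This proves the first inequality in (\ref{half}). The second is $\ln(1+w)<w$ with $w=3\nu/2-1$.

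For optimality, take a small $\theta>0$ and prescribe $\Gamma=2/3+\theta(N-N_e)$, where
\[
(3\nu-2)N_e+\tfrac32\theta N_e^2=\ln(3\nu/2).
\]
Then $\rho/\rho_\phi=3\nu/2$ at $N_e$. The function $\Gamma-\nu\rho_\phi/\rho$ increases and changes sign at $N_e$, so $\rho_m$ has its maximum there. Up to and slightly beyond $N_e$, the density $\rho$ decreases and $y\ge\nu-\Gamma>0$. Hence $\eta=y\rho/3H$ is a positive function of $\rho$. As $\theta\to0$, $N_e$ tends to the bound.
\end{proof}

For the value $\nu=0.9$ used in~\cite{KD}, the bound is $N_e<0.43$.

From now on we assume $2/3<\nu\le1\le\gamma<2$ and $m>0$, so that the inflaton alone does not accelerate the universe. During inflation $a^2\rho$ increases and $z$ decreases. Consequently, for $N\le N_e$,
\begin{equation}\label{basic}
\begin{gathered}
aH\ge H_0,\qquad |K|\le|K(0)|,\qquad y\ge\nu-\Gamma\ge\nu-\tfrac23,\\
z\le m,\qquad \min(1,H_0)\le H/\sqrt\rho\le\max(1,H_0).
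\end{gathered}
\end{equation}

In Sections~4 and~6 the viscosity is
\begin{equation}\label{law}
\eta=\alpha\rho^s,\qquad s\ge1,\qquad \sigma\equiv s-\tfrac12 ,
\end{equation}
and $s=1$ is the law of~\cite{KD}. In this case
\begin{equation}\label{xeq}
x=3\alpha\rho^\sigma\sqrt{1-ke^{-2N}/\rho},\qquad x'=-\beta x,\qquad \beta=\epsilon+3(s-1)\Gamma .
\end{equation}
By (\ref{eps}), $\beta\ge1$ whenever $\Gamma\ge2/3$. At fixed $N$ we have $\partial_\ell\ln x=\kappa$, where $\kappa=s-1+(1+K)/2>0$.

\section{Ordinary Thermodynamics}

Here $y=x$, and the model reduces to the scalar equation
\begin{equation}\label{eck}
\ell'=3(x+z-\gamma).
\end{equation}
The universe starts by inflating if and only if $\alpha>\alpha_0\equiv(\nu-2/3)/3H_0$.

\begin{theorem}\label{T2}
For every $k<1$ there is a unique $\alpha_E>\alpha_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\alpha_0<\alpha<\alpha_E$, inflation ends and does not resume while the universe expands.
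\item[(ii)] If $\alpha=\alpha_E$, inflation never ends and $3\alpha\rho^\sigma\to\gamma$.
\item[(iii)] If $\alpha>\alpha_E$, then $\rho$ diverges at a finite time and a finite value of $a$.
\end{enumerate}
As $\delta=\alpha_E-\alpha$ decreases to zero,
\begin{equation}\label{logl}
N_e=\frac{1}{3\gamma\sigma}\ln\frac1\delta+O(1).
\end{equation}
\end{theorem}

\begin{proof}
Differentiation of $\Gamma=\gamma-x-z$ gives
\[
\Gamma'=3z(\nu-\Gamma)+\beta x .
\]
This is positive for $2/3\le\Gamma\le\nu$. Hence $\Gamma$ crosses $2/3$ transversally and cannot return.

During inflation $1+K\ge1/(1+|k|)$. For large negative $\Gamma$ it follows that $\beta\le\epsilon\le-c|\Gamma|$, while $x\ge|\Gamma|$. There is thus a constant $B$, independent of $\alpha$, such that $\Gamma'\le-c\Gamma^2$ for $\Gamma\le-B$. A solution that enters $\Gamma<-B$ has $x\to\infty$, and so $\rho\to\infty$, at a finite $N$. The proper time is finite because $aH\ge H_0$.

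These two behaviors occur on disjoint open sets of $\alpha$. The first set contains the values slightly above $\alpha_0$, and the second contains all large values. Some $\alpha$ therefore belongs to neither. For any such $\alpha$ we have $-B\le\Gamma<2/3$ for all $N$, so $x$ and $\rho$ stay between positive constants. Define $\ell_c(\alpha)$ by $3\alpha e^{\sigma\ell_c}=\gamma$ and put $u=\ell-\ell_c(\alpha)$. Then
\begin{equation}\label{ueck}
u'=3\gamma(e^{\sigma u}-1)+O(e^{-2N}).
\end{equation}
At late times any deviation of $u$ of a fixed size grows without bound, so $u\to0$. Writing (\ref{ueck}) as $u'=q(N)u+O(e^{-2N})$ with $q>0$ and integrating from infinity, we get $u=O(e^{-2N})$.

Call one such value $\alpha_E$. The right side of (\ref{eck}) increases with $\alpha$, and therefore so does $\ell$ at fixed $N$. On the other hand, $\ell_c$ decreases with $\alpha$. No second solution can then tend to its own $\ell_c$. For $\alpha<\alpha_E$ the density is bounded above, which leaves only (i). For $\alpha>\alpha_E$ both $\rho$ and $H$ are bounded below by their critical values. An exit would then give $\Gamma\ge2/3$ for all later $N$ and $\rho\to0$, a contradiction. This leaves only (iii).

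For $\alpha<\alpha_E$ let $d=u_{\alpha_E}-u_\alpha$. The same monotonicity gives $d\ge\sigma^{-1}\ln(\alpha_E/\alpha)\ge c\delta$. At a fixed large $N_1$ we also have $d\le C\delta$, by smooth dependence on $\alpha$. For bounded $u$, the remainder in (\ref{ueck}) has derivatives of order $e^{-2N}$ in $u$ and $\alpha$. Until $d$ reaches a small fixed value $u_0$ we therefore have
\[
d'/d=3\gamma\sigma+O(d)+O(e^{-2N}).
\]
In particular $d$ grows exponentially, so $\int d\,dN$ is bounded, and $d=u_0$ at a time given by the right side of (\ref{logl}). Afterwards $u'\le-c$ as long as inflation lasts. Since $x\ge\nu-2/3$ bounds $\rho$ from below during inflation, only $O(1)$ further e-folds are possible.
\end{proof}

\section{Extended Thermodynamics}

We call the law (\ref{IS}) \emph{causal} if two conditions hold:
\begin{itemize}
\item $\eta>0$ and $1/\tau\ge0$ are smooth functions of $(\rho,\rho_\phi,\varpi)$ on the set $\rho>0$, $0\le\rho_\phi\le\rho$, $h\ge0$, boundary included;
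\item $0\le v^2\le1$ wherever $h>0$.
\end{itemize}
The choice $\tau=\eta/p$ of~\cite{KD} is not of this kind. For $\nu<1$ it is negative in the initial state.

By (\ref{speed}), for a causal law the smooth function $\eta/\tau-\nu m\rho_\phi$ vanishes at $h=0$. Hence
\begin{equation}\label{bdef}
\frac\eta\tau=\nu m\rho_\phi+bh,\qquad b=v^2-\gamma+1,
\end{equation}
with $b$ smooth up to $h=0$. Setting $E=\nu z+b\Gamma$, we obtain from (\ref{speed}) and (\ref{kin})
\begin{align}
\Gamma'&=3\Gamma(\Gamma-\gamma-b)+\frac{3yE}{x},\label{Geq}\\
y'&=3E\Big(1-\frac yx\Big)+3\Gamma y .\label{yeq}
\end{align}
At $\Gamma=0$ we have $\Gamma'=3\nu zy/x>0$. A solution with $0<\Gamma_0<2/3$ therefore keeps $\Gamma>0$, and $\rho$ decreases throughout inflation. Once the inflaton and the curvature are diluted, the right side of (\ref{Geq}) is divisible by $\Gamma$. De Sitter space is then a fixed point for every density, which excludes the isolated unstable point of Section~4.

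\begin{theorem}\label{T3}
Consider a family of causal laws in which $\eta$, $1/\tau$ and $\Gamma_0\in(0,2/3)$ depend smoothly on a parameter $\alpha$. Suppose that for $\alpha=\alpha_*$ inflation never ends and $\rho\to\rho_\infty>0$. Then, for all $\alpha$ near $\alpha_*$,
\begin{equation}\label{lower}
N_e(\alpha)\ge c\,|\alpha-\alpha_*|^{-1/2},
\end{equation}
where $N_e=\infty$ is allowed.
\end{theorem}

To prepare the proof, let $\delta=|\alpha-\alpha_*|$ and mark by a star the solution with $\alpha=\alpha_*$. Put $u=\ell-\ell_c(\alpha)$, where $\ell_c$ is any smooth function with $\ell_c(\alpha_*)=\ln\rho_\infty$. For bounded $u$ and large $N$, the equations during inflation take the form
\begin{equation}\label{sys}
u'=-3\Gamma,\qquad \Gamma'=\Gamma G(u,\Gamma,\alpha)+R(N,u,\Gamma,\alpha).
\end{equation}
Here $G$ is $3(\Gamma-\gamma-b+by/x)$ evaluated at $\rho_\phi=k=0$. The remainder $R$ and its first derivatives in $(u,\Gamma,\alpha)$ are $O(e^{-2N})$. Because $3\nu zy/x>0$, we also have
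\begin{equation}\label{Rlow}
R\ge-C\Gamma e^{-2N}.
\end{equation}

Let $g=G(0,0,\alpha_*)$, and let $\Phi(u,J,\alpha)$ solve
\begin{equation}\label{Phi}
\partial_u\Phi=-\tfrac13G(u,\Phi,\alpha),\qquad \Phi(0,J,\alpha)=J ,
\end{equation}
with $G$ extended smoothly to small negative $\Gamma$. Since $\partial_J\Phi>0$, the relation $\Gamma=\Phi(u,J,\alpha)$ defines a variable $J$ near the origin. In terms of it, (\ref{sys}) becomes
\begin{equation}\label{uJ}
u'=-3\Phi(u,J,\alpha),\qquad J'=R/\partial_J\Phi .
\end{equation}

\begin{lemma}\label{L1}
One has $\Gamma_*\to0$ and $g\le0$. If $g<0$, then $N_e=\infty$ for all $\alpha$ near $\alpha_*$. If $g=0$, there is a number $j$ such that, along the starred solution,
\begin{equation}\label{star}
u_*\ge ce^{-N/4},\qquad J_*=O(e^{-2N}),\qquad \partial_\alpha J=j+O(e^{-N}).
\end{equation}
Moreover, if $g=0$, fix a small $u_0>0$ and put $N_2=\frac23\ln(1/\delta)$. For small $\delta$, inflation lasts at least until $u=-u_0$, and
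\begin{equation}\label{near}
c\,\delta^{1/6}\le u(N_2)\le u_0,\qquad J=j(\alpha-\alpha_*)+o(\delta).
\end{equation}
The last estimate is uniform for $N\ge N_2$ as long as $u\ge-u_0$.
\end{lemma}

\begin{proof}
The integral of $\Gamma_*$ is finite and $\Gamma_*'$ is bounded, so $\Gamma_*\to0$. If $g>0$, then (\ref{Rlow}) would make $\Gamma_*$ grow. Hence $g\le0$.

If $g<0$, then $\Gamma'\le g\Gamma/2+Ce^{-2N}$ near the origin. From a time $N_1$ onward, both $\sup\Gamma$ and $\int\Gamma\,dN$ are then at most $C(\Gamma(N_1)+e^{-2N_1})$. Taking $N_1$ large and then $\delta$ small, we see that the solution never leaves this neighborhood.

Now let $g=0$. By (\ref{Rlow}), $(\ln\Gamma_*)'\ge-1/4$ for large $N$. Therefore $u_*=3\int_N^\infty\Gamma_*\,dN\ge ce^{-N/4}$. Since $J_*\to0$, (\ref{uJ}) gives $J_*=O(e^{-2N})$.

As $\partial_u\Phi(0,0,\alpha_*)=0$, we can choose $u_0$ so that $|\partial_u\Phi|\le1/3$ and $\Phi<2/3$ in the box $|u|,|J|\le u_0$, for $\alpha$ near $\alpha_*$. Choose $N_1$ so that the starred solution stays in the box of half this size for $N\ge N_1$. Put $\Delta u=u-u_*$ and $\Delta J=J-J_*$. Both are $O(\delta)$ at $N_1$. While the solution is in the box,
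\[
|\Delta u'|\le|\Delta u|+C(|\Delta J|+\delta),\qquad
|\Delta J'|\le Ce^{-2N}(|\Delta u|+|\Delta J|+\delta).
\]
The function $D=e^{-N}|\Delta u|+|\Delta J|+\delta$ then obeys $D'\le Ce^{-N}D$ almost everywhere. Hence $D\le C\delta$, and
\begin{equation}\label{diff}
|\Delta u|\le C\delta e^N,\qquad |\Delta J|\le C\delta,\qquad |\Delta J'|\le C\delta e^{-N}.
\end{equation}
Dividing the last inequality by $\delta$ and letting $\delta\to0$ gives the last claim in (\ref{star}).

Up to $N_2$ we have $|\Delta u|\le C\delta^{1/3}$, so the solution remains in the box. Also $u_*(N_2)\ge c\delta^{1/6}$, which gives the first part of (\ref{near}). For $N\ge N_2$ we have $J_*=O(\delta^{4/3})$. Since $u$ decreases, the solution can leave the box only through $u=-u_0$.

Finally, for any fixed $N_3\ge N_1$ and all $N\ge N_3$, (\ref{diff}) gives
\[
\Delta J(N)=(\alpha-\alpha_*)\,\partial_\alpha J(N_3)+o(\delta)+O(\delta e^{-N_3}).
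\]
As $N_3$ is arbitrary, the second part of (\ref{near}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Only the case $g=0$ remains. For $N\ge N_2$ we have $J=O(\delta)$, and Taylor's formula gives
\[
\Phi=J+O\big(|u|(|J|+\delta)\big)+O(u^2)\le C(u^2+\delta).
\]
Inflation cannot end before $u$ has decreased from $0$ to $-u_0$. This takes at least
\[
\int_0^{u_0}\frac{du}{3C(u^2+\delta)}\ge c\,\delta^{-1/2}
\]
e-folds.
\end{proof}

\section{The Causal Model with Constant Signal Speed}

We now keep the viscosity (\ref{law}) and take $b$ constant, so that
\begin{equation}\label{tau}
\tau=\frac{\eta}{\nu m\rho_\phi+bh},\qquad 0<b\le\min(\nu,2-\gamma).
\end{equation}
This law is causal, with constant $v^2=\gamma-1+b$. For $\rho_\phi=0$ it reduces to the one in~\cite{PM}. We write $\lambda=\gamma+b=1+v^2$.

The initial data are independent of $\alpha$ and satisfy
\begin{equation}\label{data}
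0<\Gamma_0<\tfrac23,\qquad \Gamma_0\le b,\qquad k\le\tfrac32\Gamma_0 .
\end{equation}
The last condition says that $\dot H(0)\le0$; it allows all three geometries. For radiation with $v=1$ we have $b=2/3$, and the second condition is automatic.

Define $\ell_c(\alpha)$ by $3\alpha e^{\sigma\ell_c}=b\gamma/\lambda$, and put $u=\ell-\ell_c(\alpha)$. Then $G$ does not depend on $\alpha$:
\begin{equation}\label{Gex}
G=3\Big[\Gamma-\lambda+\frac\lambda\gamma(\gamma-\Gamma)e^{-\sigma u}\Big].
\end{equation}
Equation (\ref{Phi}) is linear, and for all $u$ its solution is
\begin{equation}\label{Phiex}
\Phi=\Phi_0(u)+JM(u),\qquad \Phi_0=Au^2+O(u^3),\qquad A=\frac{\lambda\sigma}{2},
\end{equation}
with $M>0$ and $M(0)=1$. At a zero of $\Phi_0$ with $u<0$ we would have $\partial_u\Phi_0=\lambda(1-e^{-\sigma u})<0$. This is impossible at the negative zero closest to the origin, so $\Phi_0>0$ for all $u<0$.

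\begin{theorem}\label{T4}
Under (\ref{law}), (\ref{tau}) and (\ref{data}), one has $h>0$ and $\varpi<0$ throughout the expansion. There is a unique $\alpha_C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_C$, inflation ends and does not resume while the universe expands.
\item[(ii)] If $\alpha\ge\alpha_C$, inflation never ends and $\rho$ decreases to a limit $\rho_\infty\ge e^{\ell_c(\alpha)}$. Equality holds only for $\alpha=\alpha_C$.
\end{enumerate}
As $\delta=\alpha_C-\alpha$ decreases to zero, there is a constant $C_*>0$ such that
\begin{equation}\label{sqrt}
N_e=\big(C_*+o(1)\big)\,\delta^{-1/2}.
\end{equation}
In the same limit, locally uniformly for $0<\theta<1$,
\begin{equation}\label{profile}
N_e^2\,\epsilon(\theta N_e)\longrightarrow\frac{2\pi^2}{3(1+v^2)(2s-1)\sin^2\pi\theta}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the exit is transversal and final.} By (\ref{yeq}), $y$ remains positive as long as $\Gamma>0$. Regard the right side of (\ref{Geq}) as a function of $(\Gamma,z,x)$. Wherever $\Gamma'=0$,
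\[
\Gamma''=\frac3x\big[\beta yE-3z(\nu-\Gamma)(\nu y-E)\big].
\]
For $2/3\le\Gamma\le\nu$ we have $\beta\ge1\ge3(\nu-\Gamma)$ and $E>\nu z$, so $\Gamma''>0$. It follows that $\Gamma'(N_e)>0$, and that $\Gamma'$ stays positive until $\Gamma$ reaches $\nu$, if it ever does.

At that instant $z'=0$ and $y'=-\Gamma'<0$. Write (\ref{yeq}) as $y'=Y(z,y,x)$. Then
\[
z''=3(\Gamma-\nu-z)z'-3zy',\qquad y''=Y_zz'+Y_yy'-\beta xY_x,
\]
where
\[
Y_z=3(\nu-b)(1-y/x)-3y,\qquad Y_x=3Ey/x^2>0 .
\]
If $y'\le0$, then $y>x$ by (\ref{yeq}), and so $Y_z<0$. Therefore $y''<0$ when $y'=0$ and $z'\ge0$, while $z''>0$ when $z'=0$ and $y'<0$. The inequalities $z'>0$ and $y'<0$ thus persist, and the first of them means $\Gamma>\nu$. This proves that inflation does not resume, as well as the claims on $h$ and $\varpi$. By transversality, the set of $\alpha$ with $N_e<\infty$ is open.

\emph{Step 2: small and large viscosity.} During inflation, (\ref{basic}) and (\ref{Geq}) give
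\begin{equation}\label{push}
\Gamma'\ge3\Gamma\Big(\frac{c}{\alpha\rho^\sigma}-\lambda\Big).
\end{equation}
Hence $N_e\to0$ as $\alpha\to0$. Moreover, there is a continuous function $\rho_1(\alpha)>0$ such that $\Gamma'\ge3\Gamma$ once $\rho\le\rho_1$. Every solution with $N_e=\infty$ therefore has $\rho_\infty\ge\rho_1>0$, and Lemma~\ref{L1} applies to it. By (\ref{Gex}) its value of $g$ is $3\lambda(e^{-\sigma u_\infty}-1)$, where $u_\infty=\lim u$. So $u_\infty\ge0$. If $u_\infty>0$, then $N_e=\infty$ for all nearby $\alpha$.

Now let $\alpha$ be large. As long as $\Gamma\le2/3$ and $\ell\ge-5$, we have $x\ge c\alpha$ and $\Gamma-\lambda\le-1/3$. Thus
\[
\Gamma'\le-\tfrac12\Gamma+C\alpha^{-1}e^{-2N}.
\]
This yields $\Gamma\le(\Gamma_0+C/\alpha)e^{-N/2}<\frac23e^{-N/2}$, and then $\ell>-4$. Neither restriction can fail, so $N_e=\infty$.

\emph{Step 3: $\partial_\alpha\ell\ge0$ during inflation.} We first show that
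\begin{equation}\label{cone}
y\ge\min(x,\nu-b).
\end{equation}
Initially $y=\nu-\Gamma_0\ge\nu-b$. Suppose $y<\nu-b$ at a time $\bar N$, and let $N_0<\bar N$ be the last earlier time with $y=\nu-b$. There $y'\le0$, so $y>x$.

On $[N_0,\bar N]$, (\ref{basic}) gives $\Gamma\ge b\ge\Gamma_0$. By (\ref{eps}), $\epsilon\ge0$ on this interval. This is immediate for $k\le0$, and for $k>0$ it follows from $K\le K(0)$ and $\epsilon(0)\ge0$. At any point of the interval with $y=x$ we would then have $(y/x)'=3\Gamma+\beta>0$. Hence $y>x$ at $\bar N$, which proves (\ref{cone}).

Now take $(\ell,y)$ as the unknowns, with $z$ and $x$ functions of $(N,\ell,\alpha)$. Then
\begin{gather*}
\frac{\partial\ell'}{\partial y}=3,\qquad \frac{\partial\ell'}{\partial\alpha}=0,\qquad
\frac{\partial y'}{\partial\alpha}=\frac{3Ey}{\alpha x}>0,\\
\frac{\partial y'}{\partial\ell}=3z\Big[y-(\nu-b)\Big(1-\frac yx\Big)\Big]+\frac{3\kappa Ey}{x}>0 .
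\end{gather*}
The last inequality uses (\ref{cone}) and $b\le\nu$. Thus $(\partial_\alpha\ell,\partial_\alpha y)$ solves a linear system with non-negative off-diagonal entries, a non-negative source and zero initial data. Both components are therefore non-negative.

\emph{Step 4: the sign of $j$.} Let $\alpha_*$ be a value with $N_e=\infty$ and $u_\infty=0$. We claim that the number $j$ of Lemma~\ref{L1} is negative. By Step~3,
\[
w\equiv\partial_\alpha u=\partial_\alpha\ell+\frac1{\sigma\alpha_*}\ge\frac1{\sigma\alpha_*}.
\]
By (\ref{star}), $J_*=o(u_*^2)$. For large $N$ we then have $\partial_u\Phi\ge Au_*$ and $u_*'\ge-Cu_*^2$. The second inequality gives $u_*\ge c/N$.

If $j\ge0$, then $\partial_\alpha J\ge-Ce^{-N}$. Differentiation of (\ref{uJ}) with respect to $\alpha$ yields
\[
w'=-3(\partial_u\Phi)w-3M\partial_\alpha J\le-\frac cN+Ce^{-N}.
\]
This forces $w\to-\infty$, a contradiction. Hence $j<0$.

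\emph{Step 5: the two sides of $\alpha_*$.} For $\alpha$ slightly above $\alpha_*$, (\ref{near}) gives $u(N_2)>0$ and $J<0$ for $N\ge N_2$. The solution cannot reach $u=0$, since there $\Gamma=J$ would be negative. Thus $N_e=\infty$.

For $\alpha$ slightly below $\alpha_*$, put $J_\delta=|j|\delta$ and $u=(J_\delta/A)^{1/2}\xi$. For $N\ge N_2$ and $u\ge-u_0$, with $u_0$ small,
\begin{equation}\label{Gxi}
\Gamma=J_\delta\big[\xi^2(1+O(u))+(1+o(1))M(u)\big]\ge cJ_\delta(1+\xi^2).
\end{equation}
The variable $\xi$ decreases from a value at least $c\delta^{-1/3}$ to a value of order $-\delta^{-1/2}$. Since $dN=-du/3\Gamma$, dominated convergence gives, uniformly on this interval,
\begin{equation}\label{clock}
3\sqrt{AJ_\delta}\,(N-N_2)=\frac\pi2-\arctan\xi+o(1).
\end{equation}

After $u=-u_0$, and as long as inflation lasts with $\rho\ge\rho_1$, the variable $u$ stays in a compact subset of $u<0$. There $\Phi_0\ge c$ and $J'=R/M=O(e^{-2N})$, so $J=o(1)$ and $\Gamma\ge c/2$. This range is crossed in $O(1)$ e-folds. If inflation has not ended by then, $\Gamma'\ge3\Gamma$ ends it in $O(1)$ more. Therefore
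\begin{equation}\label{Ne}
N_e=\frac{\pi+o(1)}{3\sqrt{A|j|\delta}} .
\end{equation}

\emph{Step 6: conclusion.} By Steps~1 and~2, the set $\mathcal D$ of $\alpha$ with $N_e=\infty$ is closed, non-empty and bounded away from zero. By Steps~2 and~5, it contains an interval to the right of each of its points. Hence $\mathcal D=[\alpha_C,\infty)$ for some $\alpha_C>0$.

Points with $u_\infty>0$ are interior to $\mathcal D$, and points with $u_\infty=0$ are not. So $u_\infty=0$ exactly at $\alpha_C$. This proves (i) and (ii), and (\ref{Ne}) is (\ref{sqrt}).

At $N=\theta N_e$, (\ref{clock}) and (\ref{Ne}) give $\xi\to\cot\pi\theta$. Then (\ref{Gxi}) gives
\[
N_e^2\,\Gamma\to\frac{\pi^2}{9A\sin^2\pi\theta}.
\]
Since $\epsilon=3\Gamma/2+O(e^{-2N})$ and $A=(1+v^2)(2s-1)/4$, we obtain (\ref{profile}).
\end{proof}

In particular, the exponent in Theorem~\ref{T3} cannot be improved.

\section{Results and Discussions}

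We first return to the coincidence reported in~\cite{KD}.

\begin{corollary}
In the setting of Theorem~\ref{T2} or Theorem~\ref{T4}, the values of $\alpha$ for which $\dot\rho_m$ and $\ddot a$ vanish together at the end of inflation form a finite non-empty set. All of them satisfy (\ref{half}).
\end{corollary}

\begin{proof}
By (\ref{rm}), the condition is $\rho_\phi/\rho=2/(3\nu)$ at $N_e$. The equations are real analytic and the exit is transversal, so $(\rho_\phi/\rho)(N_e)$ is real analytic in $\alpha$. At the lower end of the interval of $\alpha$ it tends to one, because $N_e\to0$. At the critical value it tends to zero, because it is less than $e^{-(3\nu-2)N_e}$. It therefore takes the value $2/(3\nu)$ at least once and at most finitely often. Theorem~\ref{T1} applies at each such value.
\end{proof}

In those solutions the inflaton still dominates when inflation ends. Near the critical viscosity the produced matter dominates instead, and it relaxes to equilibrium.

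\begin{corollary}
In either theory there are constants $C$ and $L_0$ such that, for all $\alpha$ slightly below the critical value and all $L\ge L_0$,
\[
\frac{\rho_\phi}{\rho}+\frac{|k|}{a^2\rho}+\frac{|\varpi|}{\rho}\le Ce^{-L}
\qquad\text{for}\qquad L\le N-N_e\le\frac{2N_e}{3\gamma-2}-L .
\]
\end{corollary}

\begin{proof}
The proofs above show that $\rho(N_e)$ lies between positive constants independent of $\delta$. After the exit $2/3\le\Gamma\le\gamma$, so $\rho\ge ce^{-3\gamma(N-N_e)}$. The first two terms are then at most
\[
Ce^{-2N_e+(3\gamma-2)(N-N_e)}\le Ce^{-L}.
\]
In particular the expansion continues on this interval if $L_0$ is large.

Since $\beta\ge1$, we have $x\le Ce^{-(N-N_e)}$. This settles the Eckart case, where $y=x$. In the causal case $E\ge2b/3$, and (\ref{yeq}) gives $y'\le C-2by/x$. Integration over $[N-1,N]$, with $y\le\gamma$, gives $y\le Ce^{-(N-N_e)}$.
\end{proof}

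Consider for example radiation with the viscosity of~\cite{KD}, so that $\gamma=4/3$ and $s=1$. Near either threshold, inflation is followed by a radiation era of at least $N_e-O(1)$ e-folds. The viscosities that give an exit after at least $N$ e-folds fill a set of length
\[
\text{of order } e^{-2N}\ \ \text{(ordinary theory)},\qquad
(C_*^2+o(1))\,N^{-2}\ \ \text{(causal theory)}.
\]
For $N=60$ the factors $e^{-2N}$ and $N^{-2}$ are about $10^{-52}$ and $3\times10^{-4}$. The constants multiplying them depend on the initial data and have not been evaluated. Above the threshold the theories differ again: the ordinary one ends in a singularity, while the causal one approaches de Sitter space.

The profile (\ref{profile}) does not depend on $\nu$, $k$ or the initial data, and it depends on $\gamma$ only through $v$. For $s=v=1$ it reads
\[
\epsilon\simeq\frac{\pi^2}{3N_e^2\sin^2(\pi N/N_e)}.
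\]
As $N/N_e$ approaches one, this expression behaves as $1/[3(N_e-N)^2]$. It is the inverse square law of plateau inflation, obtained here from the viscous stress.

\section{Final Remarks}

Theorem~\ref{T1} holds for every constitutive law, and Theorem~\ref{T3} for every causal law in the sense of Section~5. The uniqueness of the causal threshold and the exact asymptotics have been proved for constant signal speed and for the data (\ref{data}).

All the solutions considered have $\varpi<0$. The adiabatic particle production rate $-3H\varpi/(\rho+p)$ of~\cite{KD} is therefore positive, as their entropy inequality requires. As in any viscous inflation~\cite{Maa}, the fluid is far from equilibrium while the universe accelerates, so (\ref{IS}) is a phenomenological law in that regime. Causality refers to the mixture treated as a single fluid. Finally, the analysis concerns the homogeneous background, and the spectrum of perturbations on the solutions (\ref{profile}) remains to be determined.

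\end{document}
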